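\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fk}{\mathfrak k}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\oa}{{\bar 0}}
\newcommand{\ob}{{\bar 1}}
\newcommand{\la}{\lambda}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Hom}{Hom}
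\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Super duality and cohomology]{Super duality and the cohomology of classical Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the cohomology of $\gl(m|n)$ and $\osp(m|2n)$, in all degrees, with coefficients in any finite-dimensional simple module $L$. For $L$ in the principal block it is a free module of rank $|\sdim L|$ over the cohomology with trivial coefficients, and super duality gives the degrees of the generators in terms of Kazhdan-Lusztig polynomials. We also determine the higher extensions between simple finite-dimensional $\osp(m|2n)$-modules and the complexity of these modules.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

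\section{Introduction}

\subsection{}
A nontrivial finite-dimensional simple module over a semisimple Lie algebra has no cohomology. This fails for Lie superalgebras, and it is an old problem to compute $H^\bullet(\g,L)$ for a classical Lie superalgebra $\g$ and a finite-dimensional simple module $L$. Fuks and Leites \cite{FL84} treated trivial coefficients, and Gruson \cite{Gr97} proved finiteness theorems. For nontrivial $L$, the case of $\mf{sl}(2|1)$ is in \cite{Ta95}. After work of Scheunert and Zhang \cite{ScZ98}, the groups $H^1$ and $H^2$ were determined by Su and Zhang for $\mf{sl}(m|n)$, $\osp(2|2n)$ and $\osp(m|2)$ \cite{SZ07,SZ12}. To our knowledge, the higher groups have remained unknown in general, even for $\gl(m|n)$.

More is known about the relative cohomology $H^\bullet(\g,\g_\oa;L)$, which computes extensions in the category $\F$ of finite-dimensional representations of the supergroup. Brundan \cite{Br03} found its dimensions for $\gl(m|n)$, and the first extension groups for $\osp(m|2n)$ can be read off from \cite{ES17}. These dimensions do not suffice to find $H^\bullet(\g,L)$, since the spectral sequence relating the two theories does not degenerate.

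\subsection{}
We solve this problem for $\gl(m|n)$ and $\osp(m|2n)$ by means of super duality.

Super duality \cite{CWZ08,CW08,CL10,CLW11} replaces the odd tail of a Lie superalgebra by a long even one, and matches parabolic highest weight modules on the two sides. Cheng and Wang \cite{CW25} carried it beyond highest weight theory, to Whittaker modules and finite $W$-algebras, by showing that the categories in question are controlled by a parabolic category $\mc O$. We take the same approach to Lie superalgebra cohomology. The connection with highest weight theory is now made by restricting cochains to a nilradical.

\subsection{}
Write $\g_\oa=\fs\oplus\ft$, where $\fs$ is the larger factor; see \eqref{eq:table}. The algebra $R=H^\bullet(\g,\g_\oa;\C)$ is a polynomial ring. A simple module outside the principal block has no cohomology. For a simple module $L$ in the principal block we show that there is a graded vector space $Q(L)$ with
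\begin{align}\label{eq:intro}
\begin{split}
H^\bullet(\g,L)&\cong H^\bullet(\fs,\C)\otimes Q(L),\\
H^\bullet(\g,\g_\oa;L)&\cong R\otimes Q(L),\qquad \dim Q(L)=|\sdim L|.
\end{split}
\end{align}
The degrees of $Q(L)$ all have the same parity, and its Poincar\'e polynomial is a parabolic Kazhdan-Lusztig polynomial of a classical Lie algebra (see Theorem~\ref{thm:main}). In particular, every simple module in the principal block has nonzero cohomology.

\subsection{}
The space $Q(L)$ is the cohomology of $\g$ relative to $\fs$ alone. When $\fs$ is large enough compared with $\ft$, there is a parabolic subalgebra $\fl\oplus\fu$ of $\g$, with $\fl$ even, for which we have the following diagram:
\begin{align}\label{diag}
\xymatrix{
H^\bullet(\g,\g_\oa;L)\ar[r] & H^\bullet(\g,\fs;L)\ar[r]^{\cong}\ar[d] & H^\bullet(\fu,L)^{\fl}\ar[d]^{\cong}\\
& H^\bullet(\g,L) & \Hom_{\fl^\natural}\big(F(0^\natural),H^\bullet(\fu^\natural,L^\natural)\big)
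}
\end{align}
The horizontal isomorphism is the main new step (see Proposition~\ref{prop:stable}). The vertical one is super duality, and $\natural$ marks objects attached to the dual Lie algebra. Kazhdan-Lusztig theory shows that the last space lives in degrees of one parity, and this forces $H^\bullet(\g,\g_\oa;L)$ to be free over $R$. Freeness depends only on the block and its trivial module. The block equivalences of Gruson and Serganova \cite{GS10} therefore carry it to all $m$ and $n$.

\subsection{}
We obtain two further results for $\osp(m|2n)$. The first is a formula for all groups $\Ext^i_\F(L,L')$ between simple modules (see Theorem~\ref{thm:ext}). The second concerns the growth of minimal projective resolutions. Boe, Kujawa and Nakano \cite{BKN12} proved that the complexity of a simple $\gl(m|n)$-module is the sum of the dimensions of its associated variety and its support variety. The same formula was verified by El Turkey \cite{ET16,ET18} for the basic Lie superalgebras of defect one. We prove it for every $\osp(m|2n)$ (see Theorem~\ref{thm:cx}).

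\subsection{}
Section~\ref{sec:rel} compares absolute and relative cohomology and interprets the superdimension as a rank over $R$.

Section~\ref{sec:SD} gives the form of super duality that we need and applies it to extensions in $\F$.

In Section~\ref{sec:main} we complete the diagram \eqref{diag} and prove \eqref{eq:intro}. Complexity is computed in Section~\ref{sec:cx}.

\section{Absolute and relative cohomology}\label{sec:rel}

This section relates the cohomology of $\g$ to its cohomology relative to $\fs$ and to $\g_\oa$. The coefficients need not be simple.

\subsection{Basic setup}
We work over $\C$. Let $\g$, the decomposition $\g_\oa=\fs\oplus\ft$, and the defect $k$ be as in the following table. We assume $k\ge1$.
\begin{align}\label{eq:table}
\begin{array}{ll|c|c|c}
\g&&\fs&\ft&k\\ \hline
\gl(m|n),& m\ge n&\gl(m)&\gl(n)&n\\
\osp(m|2n),& m\le 2n+1&\fsp(2n)&\so(m)&\lfloor m/2\rfloor\\
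\osp(m|2n),& m\ge 2n+2&\so(m)&\fsp(2n)&n
\end{array}
\end{align}
Note that $\ft$ has rank $k$. Let $d_1,\dots,d_k$ be twice the degrees of the basic invariants of $\ft$.

Let $G$ be $GL(m)\times GL(n)$ or $SO(m)\times Sp(2n)$, respectively. Denote by $\F$ the category of finite-dimensional $\g$-modules which integrate to $G$, with parity given by the action of $(1,-1)\in G$. Its principal block $\F_0$ consists of the modules whose composition factors have the central character of $\C$. Let $L$ be a finite-dimensional simple module which is not in $\F_0$, even after a change of parity. Then $H^\bullet(\g,L)=0$, because either its central character is nontrivial or its cochain complex has no zero weight.

For $\fk\subseteq\g_\oa$ and $M\in\F$, let
\[
C(\g,\fk;M)=\Hom_\fk\big(\Lambda(\g/\fk),M\big)
\]
be the relative cochain complex, where $\Lambda$ is the super exterior algebra. We omit $M$ when $M=\C$. Thus $C(\g,\g_\oa;M)=(S(\g_\ob^*)\otimes M)^G$, where $S$ is the ordinary symmetric algebra and $\g_\ob^*$ has degree $1$. Set
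\begin{align*}
R=C(\g,\g_\oa)=H^\bullet(\g,\g_\oa),\quad E(M)=H^\bullet(\g,\g_\oa;M),\quad Q(M)=H^\bullet(\g,\fs;M).
\end{align*}
One has $E(\Hom(M,M'))=\Ext^\bullet_\F(M,M')$; see \cite{BKN10}. In particular $E(M)=\Ext^\bullet_\F(\C,M)$, and $R=\Ext_\F^\bullet(\C,\C)$ acts on it by the Yoneda product.

Define $\mu:\g_\ob\to\ft$ by letting $\mu(x)$ be the $\ft$-component of $[x,x]$. Recall that the Weil algebra $W(\ft)=\Lambda(\ft^*)\otimes S(\ft^*)$ has cohomology $\C$. The next lemma is the invariant-theoretic input behind the case of trivial coefficients \cite{FL84}.

\begin{lem}\label{lem:weil}
The map $\mu^*:S(\ft^*)\to S(\g_\ob^*)^\fs$ is an isomorphism. Hence $C(\g,\fs)\cong W(\ft)$ as differential graded algebras, and $R=\C[f_1,\dots,f_k]$ with $\deg f_j=d_j$.
\end{lem}

\begin{proof}
In the first row of \eqref{eq:table}, $\mu$ is up to a scalar the product of an $n\times m$ and an $m\times n$ matrix. In the second row it is the Gram matrix of $m$ vectors in the symplectic space $\C^{2n}$. In the third it is the Gram matrix of $2n$ vectors in the orthogonal space $\C^m$. The first fundamental theorem shows that $\mu^*$ is onto; no determinants occur in the third row since $m>2n$. The inequalities in \eqref{eq:table} make $\mu$ surjective, so $\mu^*$ is injective.

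The inclusion $\ft^*\subset C^1(\g,\fs)$ extends to a homomorphism from $W(\ft)$ to $C(\g,\fs)=\Lambda(\ft^*)\otimes S(\g_\ob^*)^\fs$. Its curvature is a nonzero multiple of $\mu$, so it is bijective. Finally $R=S(\ft^*)^\ft$.
\end{proof}

\subsection{A Leray-Hirsch lemma}
Let $\fk'\subseteq\fk\subseteq\g_\oa$ be the Lie algebras of connected reductive subgroups of $G$. The Hochschild-Serre filtration \cite{HS53} of $C(\g,\fk';M)$ with respect to $\fk$ is finite in each degree. The pair $(\fk,\fk')$ has no cohomology with coefficients in a nontrivial finite-dimensional simple $\fk$-module. Hence the first page of the spectral sequence is
\begin{align}\label{eq:HS}
H^q\big(\fk,\fk';\Hom(\Lambda^p(\g/\fk),M)\big)=H^q(\fk,\fk')\otimes C^p(\g,\fk;M).
\end{align}

\begin{lem}\label{lem:LH}
Let $B\subseteq C(\g,\fk')$ be a graded subspace such that $dB\subseteq B\cdot C^{>0}(\g,\fk)$. Suppose that a basis of $B$ restricts on $\fk$ to cocycles which represent a basis of $H^\bullet(\fk,\fk')$. Then multiplication embeds $B\otimes C(\g,\fk;M)$ in $C(\g,\fk';M)$ as a subcomplex with the same cohomology.
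\end{lem}

\begin{proof}
Filter $B\otimes C(\g,\fk;M)$ by the degree of the second factor. Multiplication preserves the filtrations and is injective on the associated graded spaces. Its image is a subcomplex by the assumption on $dB$. By \eqref{eq:HS}, the inclusion is an isomorphism on the first pages.
\end{proof}

\begin{prop}\label{prop:Q}
Let $M\in\F$, and let $R_+=(f_1,\dots,f_k)$.
\begin{enumerate}
\item Restriction gives $H^\bullet(\g,\C)\cong H^\bullet(\fs,\C)$, and the cup product gives $H^\bullet(\g,\C)\otimes Q(M)\cong H^\bullet(\g,M)$.
\item If $E(M)$ is free over $R$, then $Q(M)\cong E(M)/R_+E(M)$.
\item If $Q(M)$ lives in degrees of one parity, then $E(M)$ is free over $R$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $(\fk,\fk')=(\fs,0)$. Since $H^\bullet(\g,\fs)=\C$ by Lemma~\ref{lem:weil}, the spectral sequence \eqref{eq:HS} for trivial coefficients gives the first claim in (1). The second follows from Lemma~\ref{lem:LH}, with $B$ a space of cocycles representing $H^\bullet(\g,\C)$.

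Now take $(\fk,\fk')=(\g_\oa,\fs)$, so that $H^\bullet(\fk,\fk')=H^\bullet(\ft,\C)$. Choose $y_j\in W(\ft)$ of degree $d_j-1$ with $dy_j=f_j$. By the transgression theorem of Cartan and Chevalley \cite{GHV76}, the images of the $y_j$ in $\Lambda(\ft^*)$ are cocycles whose classes freely generate the exterior algebra $H^\bullet(\ft,\C)$. Consider the Koszul complexes
\[
K_j=\Lambda(y_1,\dots,y_j)\otimes C(\g,\g_\oa;M),\qquad 0\le j\le k.
\]
Then $H^\bullet(K_0)=E(M)$, and $H^\bullet(K_k)=Q(M)$ by Lemma~\ref{lem:LH}. There are long exact sequences
\begin{align}\label{eq:les}
H^{i-d_j}(K_{j-1})\xrightarrow{f_j}H^i(K_{j-1})\to H^i(K_j)\to H^{i-d_j+1}(K_{j-1})\xrightarrow{f_j}\cdots.
\end{align}
If $E(M)$ is free, induction gives $H^\bullet(K_j)=E(M)/(f_1,\dots,f_j)E(M)$. This proves (2).

For (3), suppose that $H^i(K_j)=0$ for all $i\equiv\varepsilon\pmod 2$, and recall that $d_j$ is even. By \eqref{eq:les}, $f_j$ is surjective on the part of $H^\bullet(K_{j-1})$ of parity $\varepsilon$ and injective on the other part. The first part is bounded below in degree, so it vanishes. Thus $f_j$ is injective on $H^\bullet(K_{j-1})$, with cokernel $H^\bullet(K_j)$. Descending induction on $j$ shows that $f_1,\dots,f_k$ is a regular sequence on $E(M)$. Hence $E(M)$ is free.
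\end{proof}

\subsection{Superdimension as a rank}
The complex $C(\g,\g_\oa;M)$ is a module of covariants, so it is finitely generated over $R$. The same then holds for $E(M)$.

\begin{prop}\label{prop:rank}
For $M\in\F_0$ we have
\[
\rk_R E^{\rm even}(M)-\rk_R E^{\rm odd}(M)=\sdim M.
\]
\end{prop}

\begin{proof}
The differential is $R$-linear, so we may replace cohomology by cochains. The action of $(1,-1)\in G$ shows that the even and odd cochains are $(S(\g_\ob^*)\otimes M_\oa)^G$ and $(S(\g_\ob^*)\otimes M_\ob)^G$, respectively.

Let $X$ be a general fiber of $\g_\ob\to\operatorname{Spec}R$. Let $x\in X$ be a point with closed orbit, and let $Z$ be its stabilizer, which is reductive. By Luna's theorem \cite{Lu73}, $X\cong G\times_ZX'$ for an affine $Z$-scheme $X'$. The two ranks are therefore $\dim(\C[X']\otimes M_\oa)^Z$ and $\dim(\C[X']\otimes M_\ob)^Z$, and $\C[X']^Z=\C$. It suffices to prove that every semisimple $g\in Z$ has supertrace $\sdim M$ on $M$. Indeed, $[M_\oa]-[M_\ob]$ is then $\sdim M$ times the trivial class in the representation ring of $Z$.

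Let $T$ and $T'$ be the natural modules of $\ft$ and $\fs$. As $X$ is general, $\mu(x)$ has distinct eigenvalues on $T$. They are nonzero, apart from a single zero when $\ft=\so(2k+1)$. The odd operator $x$ on $T\oplus T'$ commutes with $g$, and its square on $T$ is a nonzero multiple of $\mu(x)$. So $x$ embeds $\mu(x)T$ in $T'$, equivariantly for $g$. In the orthosymplectic case the image is nondegenerate. Comparing eigenvalues, we find that $g$ is conjugate in $G$ to an element of the subtorus $A$ of the maximal torus on which the odd roots $\beta_i=\epsilon_i-\delta_i$, $1\le i\le k$, are trivial.

Let $y=\sum_ie_{\beta_i}$ be a sum of root vectors. Then $[y,y]=0$ and $A$ fixes $y$. Hence $M$ and $M_y=\ker y/\operatorname{im}y$ have the same supercharacter on $A$. The space $M_y$ is a module over the Duflo-Serganova reduction $\g_y$, which is one of
\[
\gl(m-n),\qquad \fsp(2n-2k),\qquad \osp(1|2n-2k),\qquad \so(m-2n).
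\]
Since $M\in\F_0$, the composition factors of $M_y$ have trivial central character \cite{DS05,GHSS22}. For these four algebras this means that they are trivial. The Lie algebra of $A$ is spanned by a Cartan subalgebra of $\g_y$ and the elements $[y,e_{-\beta_i}]$, and the latter act by zero on $M_y$. So $A$ acts trivially on $M_y$, and the supercharacter of $M$ is constant on $A$.
\end{proof}

\section{Super duality for Kostant cohomology}\label{sec:SD}

Here we express the cohomology of a nilradical of $\g$ by Kazhdan-Lusztig polynomials, and use it to compute extensions in $\F$.

\subsection{The algebras $\g_U$}
Let $T$ be an even vector space and let $U=(U_+,U_-)$ be a pair of superspaces. Put $V=U_+\oplus T\oplus U_-$. In type $A$ we set $\g_U=\gl(V)$ and $\mf a=\gl(T)$. In the other types, $T$ carries a nondegenerate symmetric or skew form and $U_-=U_+^*$. The form extends to a supersymmetric or super skew form on $V$. We let $\g_U$ be the Lie superalgebra preserving it, and $\mf a=\so(T)$ or $\fsp(T)$.

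The stabilizer of the flag $U_+\subseteq U_+\oplus T$ is a parabolic subalgebra $\fl\oplus\fu$, with
\[
\fl=\gl(U_+)\oplus\mf a\oplus\gl(U_-).
\]
Outside type $A$ the last summand is to be omitted, and so are the corresponding data below. Let $\fu^-$ be the opposite nilradical. Let $h\in\fl$ act by $1$, $0$, $-1$ on $U_+$, $T$, $U_-$. Its eigenvalues on $\fu$ are positive integers.

Suppose that $U_\pm$ is odd of dimension $r_\pm$. Then $\g_U$ is isomorphic to
\[
\gl(r_++r_-\,|\dim T),\qquad \osp(\dim T\,|\,2r_+),\qquad\text{or}\qquad\osp(2r_+\,|\dim T).
\]
Every $\g$ in \eqref{eq:table} has such a presentation, and we fix one. If instead $U_\pm$ is even of dimension $N$, we obtain the Lie algebra $\gl$, $\so$ or $\fsp$ of a space of dimension $2N+\dim T$. We denote it by $\g^\natural$.

Highest weights refer to the standard Borel subalgebra contained in $\fl\oplus\fu$. Let $\nu=(\nu^+;\gamma;\nu^-)$ be an $\fl$-dominant weight with integer coordinates. Write $F(\nu)$ and $L(\nu)$ for the simple modules of highest weight $\nu$ over $\fl$ and $\g$. Set
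\[
\ell_{\nu\la}(q)=\sum_{i\ge0}\big[H^i(\fu,L(\la)):F(\nu)\big]\,q^i .
\]
Contravariant duality gives $H^i(\fu,L(\la))\cong H_i(\fu^-,L(\la))$ as $\fl$-modules. The same notation is used for $\g^\natural$, with polynomials $\ell^\natural$.

Choose an integer $c$ with $c\ge\nu^+_1$ and $c\ge-\nu^-_{r_-}$. Let $\eta^+$ and $\eta^-$ be the partitions conjugate to
\[
(c-\nu^+_{r_+},\dots,c-\nu_1^+)\quad\text{and}\quad(c+\nu^-_1,\dots,c+\nu^-_{r_-}).
\]
For $N$ at least the lengths of $\eta^\pm$, define an integral weight of $\g^\natural$ by
\begin{align}\label{eq:natural}
\nu^\natural=(-c-\eta^+_N,\dots,-c-\eta^+_1;\ \gamma;\ c+\eta^-_1,\dots,c+\eta^-_N).
\end{align}
When finitely many weights are considered together, we use the same $c$ and $N$ for all of them.

\subsection{Truncation}
For the orthosymplectic algebras the next proposition is due to Cheng, Lam and Wang \cite{CLW11}, and in type $A$ with one tail it is due to Cheng and Lam \cite{CL10}. We need two tails in type $A$, so we repeat their truncation argument.

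\begin{prop}\label{prop:SD}
We have $\ell_{\nu\la}(q)=\ell^\natural_{\nu^\natural\la^\natural}(q)$.
\end{prop}

\begin{proof}
For arbitrary $U$, let $\chi$ be the character $-c\str_{U_+}+c\str_{U_-}$ of $\fl$. For $\theta=(\eta^+,\gamma,\eta^-)$, use Schur functors to define
\[
F_U(\theta)=\C_\chi\otimes S_{\eta^+}(U_+^*)\otimes F_{\mf a}(\gamma)\otimes S_{\eta^-}(U_-),
\]
where $F_{\mf a}(\gamma)$ is the simple $\mf a$-module of highest weight $\gamma$. This $\fl$-module is simple or zero \cite{BR87}. When it is nonzero, let $L_U(\theta)$ be the simple quotient of the parabolically induced module. If $\theta$ is attached to $\nu$ as above, then $F_U(\theta)$ equals $F(\nu)$ for $U_\pm=\C^{0|r_\pm}$, and $F(\nu^\natural)$ for $U_\pm=\C^{N|0}$.

Now take $U_\pm=\C^{N|r_\pm}$, and write $U=U'\oplus U''$, where $U'$ is its even part or its odd part. Let $\theta$ be attached to $\la$. The module $\fu^-$ is polynomial in $U_+^*$ and $U_-$. By the semisimplicity of tensor powers \cite{BR87}, the homology complex $\Lambda(\fu^-)\otimes L_U(\theta)$ is a direct sum of modules $F_U(\theta')$.

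Let $z\in\fl$ act by $\pm1$ on $U''_\pm$ and by zero on the other summands of $V$. Its eigenvalues on $\fu^-$ are nonpositive, and those on each $F_U(\theta')$ are at most $\chi(z)$. Let $\Tr$ be the exact functor of taking the $\chi(z)$-eigenspace. Then $\Tr F_U(\theta')=F_{U'}(\theta')$.

The space $\Tr L_U(\theta)$ is the top $z$-eigenspace of a simple module, so it is simple over the centralizer of $z$. This centralizer is $\g_{U'}\oplus\gl(U''_+)\oplus\gl(U''_-)$, and the last two summands act by scalars. Moreover $\Tr L_U(\theta)$ contains $F_{U'}(\theta)\ne0$, which is killed by $\fu_{U'}$. Hence $\Tr L_U(\theta)=L_{U'}(\theta)$, and
\[
\Tr\big(\Lambda(\fu^-_U)\otimes L_U(\theta)\big)=\Lambda(\fu^-_{U'})\otimes L_{U'}(\theta)
\]
as complexes. So the multiplicity of $F_{U'}(\theta')$ in $H_i(\fu^-_{U'},L_{U'}(\theta))$ equals that of $F_U(\theta')$ in $H_i(\fu_U^-,L_U(\theta))$, provided that $F_{U'}(\theta')\neq0$. Apply this to both choices of $U'$, with $\theta'$ attached to $\nu$.
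\end{proof}

The polynomials $\ell^\natural$ are known. By Kostant's theorem \cite{Ko61}, the coefficient of $q^i$ in $\ell^\natural_{\nu^\natural\la^\natural}$ is $\dim\Ext^i_{\mc O}(M(\nu^\natural),L(\la^\natural))$, where $M(\nu^\natural)$ is the Verma module. It vanishes unless $\nu^\natural=x\cdot\xi$ and $\la^\natural=y\cdot\xi$ for an antidominant weight $\xi$ and elements $x,y$ of the Weyl group of $\g^\natural$. Take $x$ and $y$ of minimal length modulo the stabilizer $W_\xi$. Soergel's formula \cite{So89} (see also \cite[Theorem~3.11.4]{BGS96}) and Proposition~\ref{prop:SD} give
\begin{align}\label{eq:KL}
\ell_{\nu\la}(q)=q^{l(y)-l(x)}\sum_{w\in W_\xi}(-1)^{l(w)}P_{xw,y}(q^{-2}),
\end{align}
where $l$ is the length function and the $P_{xw,y}$ are Kazhdan-Lusztig polynomials. In particular, all exponents in $\ell_{\nu\la}(q)$ are congruent to $l(y)-l(x)$ modulo $2$.

\subsection{Extensions between simple modules}
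Let $p(q)$ be the Poincar\'e polynomial of $H^\bullet(\g_\oa,\fl)$, which is the cohomology of a Grassmannian. For $\osp(m|2n)$ presented with $T=\C^m$, it is $\prod_{j=1}^n(1+q^{2j})$. For $\gl(m|n)$ presented with $U_-=0$, it is $1$, and the following theorem is Brundan's formula \cite{Br03}.

\begin{thm}\label{thm:ext}
For simple modules $L(\la)$ and $L(\la')$ in $\F$ we have
\[
\sum_{i\ge0}\dim\Ext^i_\F\big(L(\la),L(\la')\big)\,q^i=\frac1{p(q)}\sum_\nu\ell_{\nu\la}(q)\,\ell_{\nu\la'}(q).
\]
\end{thm}

\begin{proof}
Let $M=\Hom(L(\la),L(\la'))$. As $\fl$ has maximal rank in $\g_\oa$, the Chern-Weil map $S(\fl^*)^\fl\to H^\bullet(\g_\oa,\fl)$ is onto \cite{GHV76}. It lifts to cocycles in $C(\g,\fl)$, by using the $\fl$-equivariant projection $\g\to\fl$ as a connection. Lemma~\ref{lem:LH} gives
\[
H^\bullet(\g,\fl;M)\cong H^\bullet(\g_\oa,\fl)\otimes E(M).
\]

To compute the left-hand side, write
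\[
C(\g,\fl;M)=\Hom_\fl\big(\Lambda(\fu^-)\otimes L(\la),\ \Lambda(\fu^*)\otimes L(\la')\big),
\]
and grade it by the eigenvalue of $h$ on the source. The part of the differential which preserves this grading consists of the differential for $\fu^-$-homology on the source and that for $\fu$-cohomology on the target. The remaining terms lower the eigenvalue. Each cochain space is finite dimensional, so we get a convergent spectral sequence with first page
\[
\bigoplus_{i,j}\Hom_\fl\big(H_i(\fu^-,L(\la)),\,H^j(\fu,L(\la'))\big).
\]
Its Poincar\'e series is $\sum_\nu\ell_{\nu\la}\ell_{\nu\la'}$. Suppose that $\nu$ and $\nu'$ both contribute, and choose $c$ and $N$ for the four weights $\nu,\nu',\la,\la'$. By \eqref{eq:KL}, both contributions lie in total degrees congruent to $l(y)+l(y')$ modulo $2$, where $y$ and $y'$ are attached to $\la$ and $\la'$. So the whole page has one parity, and the spectral sequence degenerates.
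\end{proof}

\section{Cohomology of simple modules}\label{sec:main}

We first identify $Q(M)$ with a piece of Kostant cohomology when $\fs$ is large. We then remove the condition on $\fs$ and prove the main theorem.

\subsection{The stable range}
Call a presentation $\g=\g_U$ \emph{stable} if $r_\pm>\dim T$. In this case $\mf a=\ft$, and $\fs$ is the factor acting on $U_+\oplus U_-$. Put $\fl'=\fl\cap\fs$. Then $\fl=\fl'\oplus\ft$, and $\fl'\oplus\fu_\oa$ is a maximal parabolic subalgebra of $\fs$. Moreover $[\fu_\oa,\fu]=0$ and $[\fu_\ob,\fu_\ob]\subseteq\fu_\oa$, so $\mu$ vanishes on $\fu_\ob$.

Let $I\subset S(\g_\ob^*)$ be the ideal generated by $\mu^*(\ft^*)$. Its annihilator $\mc H\subset S(\g_\ob)$ is the space of harmonics for $\fs$. We use two classical facts, both valid in the stable range \cite{KV78,Ho95}.
\begin{enumerate}
\item[(H1)] $S(\g_\ob^*)$ is free over $S(\ft^*)$. Equivalently, a basis of $\mu^*(\ft^*)$ is a regular sequence.
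\item[(H2)] Outside type $A$, we have $\mc H=\bigoplus_\alpha V_\alpha\otimes S_\alpha(T^*)$. Here $\alpha$ runs over the partitions with at most $\dim T$ parts, and $V_\alpha$ is the simple $\fs$-module of highest weight $\alpha$. In type $A$ we have $\mc H=\bigoplus_{\alpha,\beta}V_{\alpha,\beta}\otimes S_\alpha(T^*)\otimes S_\beta(T)$, summed over pairs of such partitions, where $V_{\alpha,\beta}$ has highest weight $(\alpha_1,\alpha_2,\dots,-\beta_2,-\beta_1)$.
\end{enumerate}
Clearly $S(\fu_\ob)\subseteq\mc H^{\fu_\oa}$. Comparing (H2) with the Cauchy formula for $S(\fu_\ob)$, we see that
\begin{align}\label{eq:harm}
S(\fu_\ob)=\mc H^{\fu_\oa},
\end{align}
and that all highest weights of the $\fl'$-module $S(\fu_\ob)$ are dominant for $\fs$.

\begin{prop}\label{prop:stable}
Suppose that $\g=\g_U$ is stable. For every $M\in\F$, restriction of cochains gives an isomorphism
\[
Q(M)=H^\bullet(\g,\fs;M)\stackrel{\cong}{\longrightarrow}H^\bullet(\fu,M)^\fl.
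\]
\end{prop}

\begin{proof}
The complex $C(\g,\fs;M)=(\Lambda(\ft^*)\otimes S(\g_\ob^*)\otimes M)^\fs$ is a differential graded module over $W(\ft)$. Its quotient by the augmentation ideal of $W(\ft)$ is the complex
\[
\overline C=\big(S(\g_\ob^*)/I\otimes M\big)^\fs.
\]
Restriction to $\fu$ kills this ideal, and so it factors as
\[
C(\g,\fs;M)\stackrel{\pi}{\longrightarrow}\overline C\stackrel{\rho}{\longrightarrow}\big(\Lambda(\fu_\oa^*)\otimes S(\fu_\ob^*)\otimes M\big)^{\fl'}.
\]
The last complex computes $H^\bullet(\fu,M)^{\fl'}$. We show that $\pi$ and $\rho$ are quasi-isomorphisms. The filtrations used are finite in each degree.

For $\pi$, give $\ft^*$ weight $2$ and $\g_\ob^*$ weight $1$. The differential of $C(\g,\fs;M)$ has three parts. The Koszul differential $\mu^*:\ft^*\to S^2(\g_\ob^*)$ preserves the weight. The action of $\g_\ob$ on $M$ raises it by $1$, and the Chevalley-Eilenberg differential of $\ft$ raises it by $2$. By (H1), the cohomology of the first part is $\overline C$. So $\pi$ is an isomorphism on the first pages of the weight spectral sequences.

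For $\rho$, filter both sides by polynomial degree. Since $\fu_\oa$ acts trivially on $\fu_\ob$, the map on first pages is
\[
\Hom_\fs(\mc H^j,M)\longrightarrow\Hom_{\fl'}\big(S^j(\fu_\ob),H^\bullet(\fu_\oa,M)\big),\qquad j\ge0,
\]
where $\mc H^j$ is the part of degree $j$. By Kostant's theorem \cite{Ko61}, no $\fl'$-highest weight of $H^{>0}(\fu_\oa,M)$ is dominant for $\fs$. The target is therefore $\Hom_{\fl'}(S^j(\fu_\ob),M^{\fu_\oa})$, and the map is restriction to $\fu_\oa$-invariants. It is bijective by \eqref{eq:harm} and highest weight theory for $\fs$.

We have shown that $Q(M)\cong H^\bullet(\fu,M)^{\fl'}$, equivariantly for $\ft$. As $[\ft,\fs]=0$, contraction with elements of $\ft$ preserves $C(\g,\fs;M)$. So $\ft$ acts trivially on $Q(M)$, and $H^\bullet(\fu,M)^{\fl'}=H^\bullet(\fu,M)^\fl$.
\end{proof}

\begin{cor}\label{cor:stable}
Suppose that $\g=\g_U$ is stable and that $L(\la)\in\F$. Then $Q(L(\la))$ has Poincar\'e polynomial $\ell_{0\la}(q)$. It lives in degrees of one parity, and $E(L(\la))$ is free over $R$.
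\end{cor}

\begin{proof}
Combine Proposition~\ref{prop:stable}, the formula \eqref{eq:KL} and Proposition~\ref{prop:Q}(3).
\end{proof}

\subsection{Change of rank}\label{subsec:GS}
Gruson and Serganova \cite[Theorem 2 and \S6]{GS10} proved that a block of $\F$ of atypicality $k\geq1$ is equivalent to the principal block of one of
\[
\gl(k|k),\qquad\osp(2k+1|2k),\qquad\osp(2k|2k),\qquad\osp(2k+2|2k).
\]
On weight diagrams, the equivalence deletes the core symbols. For principal blocks, these four algebras correspond respectively to the families
\begin{enumerate}
\item[(a)] $\gl(m|k)$ with $m\ge k$;
\item[(b)] $\osp(2k+1|2n)$ with $n\ge k$, and $\osp(2m+1|2k)$ with $m\ge k$;
\item[(c)] $\osp(2k|2n)$ with $n\ge k$;
\item[(d)] $\osp(2m|2k)$ with $m>k$.
\end{enumerate}
The crosses in the diagram of the trivial module are consecutive in case (a), and they all lie at the tail in the other cases. So the trivial module goes to the trivial module, up to a twist by a power of the Berezinian in (a) and up to the switch functor of \cite{GS10} in (b). Both of these are autoequivalences of the principal block.

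Each family has stable members: for $r>2k+1$ we may take $\gl(2r|k)$ with $r_\pm=r$, $\osp(2k+1|2r)$, $\osp(2k|2r)$ and $\osp(2r|2k)$, respectively. Hence for every $\g$ in \eqref{eq:table} there are a stable $\g'$ and an equivalence
\begin{align}\label{eq:Phi}
\Phi:\F_0(\g)\stackrel{\cong}{\longrightarrow}\F_0(\g'),\qquad\Phi(\C)=\C.
\end{align}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $\g$ be as in \eqref{eq:table}, and let $L=L(\la)$ be a simple module in $\F_0$.
\begin{enumerate}
\item There are isomorphisms of graded modules over $H^\bullet(\g,\C)\cong H^\bullet(\fs,\C)$ and over $R$, respectively:
\[
H^\bullet(\g,L)\cong H^\bullet(\g,\C)\otimes Q(L),\qquad H^\bullet(\g,\g_\oa;L)\cong R\otimes Q(L).
\]
\item We have $\dim Q(L)=|\sdim L|$, and $Q^i(L)=0$ unless $(-1)^i\sdim L>0$.
\item If $\Phi L=L(\la')$, then the Poincar\'e polynomial of $Q(L)$ is the polynomial $\ell_{0\la'}(q)$ for $\g'$, given by \eqref{eq:KL}. In terms of any presentation of $\g$ itself,
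\[
\sum_i\dim Q^i(L)\,q^i=\frac{\prod_{j=1}^k(1-q^{d_j})}{p(q)}\sum_\nu\ell_{\nu0}(q)\,\ell_{\nu\la}(q).
\]
\end{enumerate}
\end{thm}

\begin{proof}
The equivalence \eqref{eq:Phi} identifies $R=\Ext^\bullet(\C,\C)$ with the corresponding algebra for $\g'$. It also identifies the module $E(L)=\Ext^\bullet(\C,L)$ with $E(\Phi L)$. The latter is free by Corollary~\ref{cor:stable}, so $E(L)$ is free. Proposition~\ref{prop:Q}(2), applied to $\g$ and to $\g'$, gives
\[
Q(L)\cong E(L)/R_+E(L)\cong Q(\Phi L).
\]
Together with Proposition~\ref{prop:Q}(1) this proves (1). It also proves the first claim in (3), by Corollary~\ref{cor:stable}. The second follows from (1) and Theorem~\ref{thm:ext}.

By Corollary~\ref{cor:stable} again, $E(L)$ lives in degrees of one parity. Its rank is $\dim Q(L)$, so (2) follows from Proposition~\ref{prop:rank}.
\end{proof}

\begin{cor}\label{cor:dim}
For a simple module $L\in\F$, we have $H^\bullet(\g,L)\ne0$ if and only if $L$ has trivial central character. In that case
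\[
\dim H^\bullet(\g,L)=2^{\rk\fs}\,|\sdim L|.
\]
\end{cor}

\begin{proof}
The formula follows from Theorem~\ref{thm:main}, since $\dim H^\bullet(\fs,\C)=2^{\rk\fs}$. A simple module in $\F_0$ is maximally atypical, so $\sdim L\neq0$ by Serganova's theorem \cite{Se11}.
\end{proof}

\begin{rem}
Explicit formulas for $\sdim L$ are given in \cite{HW21} for $\gl(m|n)$ and in \cite{GH22} for $\osp(m|2n)$.

The theorem also covers $\mf{sl}(m|n)$ for $m>n$. Extend a simple module to $\gl(m|n)=\mf{sl}(m|n)\oplus\C$ by letting the center act by zero. By the K\"unneth formula, the Poincar\'e polynomial for $\mf{sl}(m|n)$ is that for $\gl(m|n)$ divided by $1+q$. We do not treat $\mf{psl}(n|n)$, or the exceptional and strange Lie superalgebras.
\end{rem}

\begin{ex}
Let $V$ be the natural module of $\g=\osp(2n+1|2n)$, so that $\sdim V=1$. An even cocycle in $C(\g,\g_\oa;V)$ is a $G$-equivariant polynomial map $\phi:\g_\ob\to\C^{2n+1}$ with $x\phi(x)=0$. These form a free $R$-module, generated by the vector $v(x)$ of maximal minors of $x:\C^{2n+1}\to\C^{2n}$. Coboundaries take values in $v(x)^\perp$, and $v(x)$ is not isotropic for general $x$. So $v$ is not a coboundary, and $V\in\F_0$. By Theorem~\ref{thm:main}, $Q(V)$ is one-dimensional and lies in degree $2n$. Hence
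\[
\sum_i\dim H^i(\g,V)\,q^i=q^{2n}\prod_{j=1}^n(1+q^{4j-1}).
\]
\end{ex}

\section{Complexity of simple modules}\label{sec:cx}

In this section $\g=\osp(m|2n)$. We use Theorem~\ref{thm:main} to estimate minimal projective resolutions, following the strategy of \cite{BKN12} for $\gl(m|n)$.

The complexity of $M\in\F$ is the least integer $d\ge0$ such that $\dim P_i=O(i^{d-1})$, where $P_\bullet$ is the minimal projective resolution of $M$. We need two published results.
\begin{enumerate}
\item[(C1)] If simple modules $L,L'\in\F$ have the same atypicality, then $L$ is a direct summand of $L'\otimes M$ for some $M\in\F$ \cite{Ku12}. In particular $L$ and $L'$ have the same complexity.
\item[(C2)] A Duflo-Serganova functor of rank one sends a simple module to a module whose length is bounded in terms of the atypicality \cite{GH22}. By iteration, $|\sdim L|$ is bounded as $L$ runs over the simple modules in $\F_0$.
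\end{enumerate}

\begin{thm}\label{thm:cx}
A simple module $L\in\F$ of atypicality $a$ has complexity
\[
a(m+2n-2a)+a.
\]
\end{thm}

\begin{proof}
Typical simple modules are projective, so assume $a\ge1$. Let $\mc B$ be the block of $L$. By \S\ref{subsec:GS}, there is an equivalence $\Psi:\mc B\to\F_0(\g')$, where $\g'$ is stable of defect $a$. By (C1) we may assume that $\Psi L=\C$. For $L(\la)\in\mc B$, put $Q_\la=Q(\Psi L(\la))$. Theorem~\ref{thm:main} gives
\begin{align}\label{eq:ExtB}
\Ext^\bullet_\F(L,L(\la))\cong R'\otimes Q_\la,
\end{align}
where $R'$ is a graded polynomial ring in $a$ variables.

Let $|\la|$ be the largest absolute value of a coordinate of $\la$. Below, $K$ denotes positive constants independent of $\la$, $i$ and $t$. By Theorem~\ref{thm:main}(2), Corollary~\ref{cor:dim} and (C2),
\begin{align}\label{eq:b1}
1\le\dim Q_\la\le K.
\end{align}
We claim that
\begin{align}\label{eq:b2}
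Q^i_\la\ne0\quad\Longrightarrow\quad|\la|-K\le i\le K|\la|+K.
\end{align}
Write $\Psi L(\la)=L(\la')$. Deleting or inserting core symbols moves each cross a bounded distance, so $|\la|-|\la'|$ is bounded. Suppose that $Q_\la^i\neq0$. Then $C^i(\g',\g'_\oa;L(\la'))\ne0$, so $L(\la')$ and $S^i(\g'_\ob)$ have a common $\g'_\oa$-constituent. Now $L(\la')$ is a quotient of the module induced from the simple $\g'_\oa$-module of highest weight $\la'$. All its $\g'_\oa$-highest weights are therefore at a bounded distance from $\la'$, and $|\la'|\le i+K$. On the other hand, $H^i(\fu,L(\la'))^\fl\ne0$ by Proposition~\ref{prop:stable}. So $h$ has an eigenvalue at least $i$ on $L(\la')$, and $i\le\la'(h)\le K|\la'|$. This proves \eqref{eq:b2}.

Next we estimate the projective covers $P(\la)$. If $L_\oa(\la)$ is the simple $\g_\oa$-module of highest weight $\la$, then $P(\la)$ is a summand of the module induced from it. Hence
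\[
\dim L_\oa(\la)\le\dim P(\la)\le2^{\dim\g_\ob}\dim L_\oa(\la).
\]
Up to a choice of sign, the simple modules in $\mc B$ are labelled by the positions $x_1\ge\dots\ge x_a\geq0$ of the crosses in their diagrams. Every strictly decreasing sequence of positions beyond the core occurs \cite{GS10}. Among the $\epsilon$-coordinates of $\la$, there are $a$ whose absolute values are at a bounded distance from $x_1,\dots,x_a$, and the others are bounded. The same holds for the $\delta$-coordinates. The number of positive even roots which involve one of these $2a$ coordinates is
\[
D=(am-a^2-a)+(2an-a^2).
\]
There are $O(t^a)$ simple modules in $\mc B$ with $|\la|\le t$. By Weyl's dimension formula, all of them satisfy $\dim P(\la)=O(t^D)$. For large $t$, at least $t^a/K$ of them satisfy $\dim P(\la)\ge t^D/K$. To see this, take $x_1\le t/2$, with $x_a$ and all the gaps $x_j-x_{j+1}$ at least $t/(4a)$.

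In the minimal resolution of $L$ we have
\[
\dim P_i=\sum_\la\dim\Ext^i_\F(L,L(\la))\,\dim P(\la).
\]
By \eqref{eq:ExtB}--\eqref{eq:b2}, each extension group has dimension $O(i^{a-1})$ and vanishes for $|\la|>i+K$. Hence $\dim P_i=O(i^{a-1+a+D})$.

Conversely, let $i$ be large and $|\la|\le i/K$, with $K$ so large that $Q_\la$ lives in degrees at most $i/2$. By \eqref{eq:ExtB} and \eqref{eq:b1}, the sum of $\dim\Ext^j_\F(L,L(\la))$ over $j\le i$ is at least a positive constant times $i^a$. Summing over $\la$ gives $\sum_{j\le i}\dim P_j\ge i^{2a+D}/K$. So the complexity is $2a+D=a(m+2n-2a)+a$.
\end{proof}

\begin{rem}
The associated variety of $L$ is the closure of the set of self-commuting odd elements of rank $a$ (see \cite{GHSS22}), and it has dimension $a(m+2n-2a)$. The support variety of $L$ has dimension $a$ by \cite{Ku12}. Thus Theorem~\ref{thm:cx} is the formula of Boe, Kujawa and Nakano for $\osp(m|2n)$. For $a=1$ it recovers the values $2n+1$ for $\osp(2|2n)$ and $m+1$ for $\osp(m|2)$ found in \cite{ET16,ET18}.
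\end{rem}

\end{document}
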